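\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Sum Rules for Modulational Instability in Nonlinearity-Managed Optical Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the modulational instability of plane waves in a Kerr medium whose nonlinearity $N$ and diffraction coefficient $D>0$ vary periodically along the propagation direction, with arbitrary profile and depth. We derive exact sum rules for the gain spectrum, one of which balances the higher instability bands of a medium against those of the medium with the opposite nonlinearity. It follows that a lossless medium has a higher band whenever $N/D$ is not constant, and we bound the gain from below with an optimal constant. This is the only restriction, as every nonempty set of higher bands occurs for some medium. For focusing media, we prove that layering weakens the usual band but strictly increases the total gain, which we determine within a factor of two at any intensity. We also bound the gain of finite media with arbitrary losses and prove that the instability persists in the full nonlinear Schr\"odinger equation.
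\end{abstract}

\maketitle

\section{Introduction}

A plane wave in a focusing Kerr medium amplifies long-wavelength ripples and breaks into filaments \cite{bt}. In a uniform medium, this modulational instability (MI) occupies one band of wavenumbers. When the medium varies periodically in the evolution variable, parametric resonance can open higher bands for either sign of the nonlinearity. Such bands arise in amplified fiber links \cite{matera}, dispersion-managed fibers \cite{smith,bronski}, driven Bose-Einstein condensates \cite{staliunas}, and multipass cells \cite{mei}. Centurion {\it et al.} \cite{cent} observed them in a stack of glass slides and air gaps. They located the bands with a Kronig-Penney equation, derived from the linearized nonlinear Schr\"odinger (NLS) equation by averaging the diffraction coefficient and dropping the losses.

The theory of these bands, reviewed in Ref.~\cite{review}, has mainly followed two routes. One treats solvable profiles, such as layers \cite{rozanov,bronski,cent} and delta combs \cite{kicked}. The other uses expansions in the modulation depth or averaging \cite{abdullaev,armaroli,kicked,serena}. In particular, Armaroli and Biancalana \cite{armaroli} found that, to first order, the first resonance of a sinusoidal medium disappears when dispersion and nonlinearity vary in proportion. Rota Nodari {\it et al.} \cite{kicked} located the possible resonances of an arbitrary weak modulation, noting that whether they open depends on the profile. Random kicks \cite{random} and a mode truncation of the nonlinear stage \cite{conforti} have also been studied. These results do not decide whether a suitably shaped deep modulation can close all higher bands, or whether layering can lower the total gain.

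In this paper, we show that the answer to both questions is no (the second for focusing media), without assuming a solvable profile or a small parameter. We also determine all possible patterns of open bands, include losses, and pass from linear to nonlinear instability.

Our tools come from spectral theory, where the Floquet exponent is treated as an analytic function of the spectral parameter \cite{mo,jm,kk}. Borg's theorem \cite{borg} states that a periodic Schr\"odinger operator without gaps has a constant potential, and there is a corresponding inverse theory for the quadratic pencil that appears below \cite{pencil}. That theory uses the whole real spectral axis. In the MI problem, the spectral parameter is a squared wavenumber, so only half of the axis is physical. The main new ingredients here are an identity and an inequality that compare the two halves.

Section II contains the model and the proofs, with the conclusions labeled as Results 1--5. Section III applies them to the glass--air stacks of Ref.~\cite{cent}, and Sec.~IV lists some open problems.

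\section{Theoretical analysis}

\subsection{Model and linear stability problem}

We use the model of Ref.~\cite{cent},
\begin{equation}
 i\frac{\partial u}{\partial\zeta}=-\frac12D(\zeta)\nabla^2u-N(\zeta)|u|^2u-i\gamma(\zeta)u\,, \label{nls}
\end{equation}
where $\nabla^2$ acts on the transverse variables $(\xi,\eta)$. We allow any bounded real $N$ and any $D$ that lies between two positive constants. The loss rate $\gamma$ may contain delta functions at interfaces. A plane wave $u_0(\zeta)$ has intensity $I(\zeta)=I(0)\exp(-2\int_0^\zeta\gamma)$. Setting
\begin{equation}
 u=u_0v\,,\qquad t=\int_0^\zeta D(\zeta')d\zeta'\,,\qquad g(t)=\frac{NI}{D}\,,
\end{equation}
we obtain, without approximation,
\begin{equation}
 iv_t=-\tfrac12\nabla^2v-g(t)(|v|^2-1)v\,. \label{v}
\end{equation}
We call the medium {\it uniform} if $g$ is constant (almost everywhere). Inserting $v=1+\varepsilon(F+iH)\cos(k_\xi\xi+k_\eta\eta)$ and keeping terms of order $\varepsilon$ gives
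\begin{equation}
 F'=\kappa H\,,\qquad H'=(2g-\kappa)F\,,\qquad \kappa=\tfrac12(k_\xi^2+k_\eta^2)\,, \label{lin}
\end{equation}
so that $F''+(\kappa^2-2\kappa g)F=0$.

Except in Sec.~\ref{loss}, we take $g$ to be bounded and $T$-periodic. This covers lossless periodic media and media whose losses are periodically compensated. Brackets denote the mean over a period, and
\begin{equation}
 g_0=\av g\,,\qquad V=\av{(g-g_0)^2}\,,\qquad g_m=\sup|g|\,.
\end{equation}
We let $G$ be the antiderivative of $g-g_0$ with zero mean. It is the oscillating part of the nonlinear phase, and it vanishes only for a uniform medium.

Let $M(\kappa)$ be the transfer matrix of Eq.~(\ref{lin}) over one period. It has determinant one, and $\Delta=\frac12\operatorname{tr}M$ is an entire function of $\kappa$. We define the gain $\Lambda(\kappa)\geq0$ by writing the spectral radius of $M$ as $e^{T\Lambda}$, and we set
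\begin{equation}
 A=\int_0^\infty\Lambda\,d\kappa=\frac1{2\pi}\iint\Lambda\,dk_\xi dk_\eta\,,\qquad \tilde A=\int_{-\infty}^0\Lambda\,d\kappa\,.
\end{equation}
We call $A$ the {\it total gain}. Equation (\ref{lin}) is invariant under $(\kappa,g,H)\to(-\kappa,-g,-H)$. Negative $\kappa$ therefore describes the {\it mirror medium} $-g$, whose total gain is $\tilde A$.

\subsection{The Floquet exponent}

We first construct the Floquet exponent for complex $\kappa$, following the method of Refs.~\cite{mo,jm}. For any solution of Eq.~(\ref{lin}), the quantity $W=-\im(F^*H)$ obeys
\begin{equation}
 W'=(\im\kappa)(|F|^2+|H|^2)\,. \label{W}
\end{equation}
Let $\im\kappa>0$. A Floquet solution with multiplier $\mu$ then has $(|\mu|^2-1)W(t)=W(t+T)-W(t)>0$. Hence exactly one multiplier has $|\mu|>1$, and its solution has $W>0$ for all $t$. The function $s=iH/F$ is consequently finite, periodic, and analytic in $\kappa$, with $\re s=W/|F|^2>0$. It satisfies
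\begin{equation}
 s'=2ig+i\kappa(s^2-1)\,,\qquad F'/F=-i\kappa s\,. \label{ric}
\end{equation}
We define $\Theta(\kappa)=\kappa\av s$. Then $\mu=e^{-iT\Theta}$, $\im\Theta>0$, and $\Delta=\cos T\Theta$. The combination $\alpha=(F+iH)/2=F(1+s)/2$ has the same multiplier and obeys
\begin{equation}
 \frac{\alpha'}{\alpha}=-i\kappa+\frac{2ig}{1+s}\,. \label{alpha}
\end{equation}
Because $\ln(1+s)$ is periodic, averaging gives $\Theta=\kappa-2\av{g/(1+s)}$, so that
\begin{equation}
 |\Theta-\kappa|\leq2g_m\,. \label{bdd}
\end{equation}

At a real point $x$, the limit points of $\Theta$ form a connected subset of the discrete set $\{\theta:\cos T\theta=\Delta(x)\}$. Thus $\Theta$ extends continuously to the real axis, where
\begin{equation}
 \Theta(x)=\nu(x)+i\Lambda(x)\,.
\end{equation}
From $\re(\Theta/\kappa)>0$ we get $\nu(x)/x\geq0$. Together with $\Delta(0)=1$, this gives $\Theta(0)=0$. On an interval where $|\Delta|>1$, $\nu$ is a constant multiple of $\pi/T$. On an interval where $|\Delta|<1$, $\Theta$ is real and analytic, and it increases by the Cauchy-Riemann equations. The points with $|\Delta|=1$ are isolated, so $\nu$ is nondecreasing on the whole axis. Each set
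\begin{equation}
 J_n=\{x:\nu(x)=n\pi/T\}\,,\qquad n\in\mathbb Z\,,
\end{equation}
is therefore a point or a compact interval. The gain vanishes outside these sets and is positive at all but finitely many points of each one. We say that band $n$ is {\it open} if $J_n$ is not a point. We call $J_0$ the {\it primary band} and the $J_n$ with $n\geq1$ the {\it higher bands}, and we write $A_h$ for the contribution of the latter to $A$. The second and third bands of Ref.~\cite{cent} are $J_1$ and $J_2$.

If $|\Delta(x)|<1$, the multiplier is simple and nonreal. The limiting Floquet solution is then not a multiple of a real one, so it still has $W>0$. By Eq.~(\ref{ric}), $\arg F$ is strictly monotone with mean slope $-\nu$, and the real solution $\re F$ has $|\nu|/\pi$ zeros per unit length. Sturm's comparison theorem places $\nu^2$ between the infimum and the supremum of $x^2-2xg$. For any constant $c$, therefore,
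\begin{equation}
 |\nu^2-x^2+2cx|\leq2|x|\sup|g-c|\,. \label{sturm}
\end{equation}
By continuity, this also holds at the endpoints of each $J_n$. Taking $c=0$, and using the endpoint closest to the origin for points inside a band, we find that $\nu^2\leq x^2+2g_m|x|$ for all real $x$. In particular, all bands with $n\neq0$ lie in $|x|\geq\kappa_0$, where
\begin{equation}
 \kappa_0=\sqrt{g_m^2+\pi^2/T^2}-g_m\,. \label{k0}
\end{equation}

\subsection{Sum rules}

We will use a standard fact three times. Let $\Psi$ be bounded and analytic in the upper half-plane and continuous up to the real axis, with $\im\Psi\geq0$ on that axis. If $\Psi(iy)=ic/y+o(1/y)$ as $y\to\infty$, with $c$ real, then
\begin{equation}
 \int\im\Psi\,dx=\pi c\,,\quad \Psi(\kappa)=\frac1\pi\int\frac{\im\Psi(x)}{x-\kappa}dx\,,\quad \int\operatorname{sgn}(x)\im\Psi\,dx=2\int_0^\infty\re\Psi(iy)\,dy\,. \label{herg}
\end{equation}
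(Integrals over $x$ or $\kappa$ without limits run over the real axis.) The first formula follows from Poisson's formula for $y\im\Psi(iy)$ by monotone convergence. The two sides of the second have the same imaginary part and vanish at $i\infty$. The third follows from the second by Fubini's theorem.

We apply this to $\Theta-\kappa+g_0$ and to
\begin{equation}
 S(\kappa)=\frac{\Theta^2}{\kappa}-\kappa+2g_0=-\kappa\av{(s-\av s)^2}\,. \label{S}
\end{equation}
The last equality holds because the mean of Eq.~(\ref{ric}) is $\kappa\av{s^2}=\kappa-2g_0$. Near $\kappa=0$, the function $T^2\Theta^2=(\arccos\Delta)^2$ is analytic and vanishes at the origin. With Eq.~(\ref{bdd}), this shows that $S$ is bounded and continuous in the closed half-plane. On the real axis, $\im S=2\nu\Lambda/x\geq0$.

It remains to examine the imaginary axis. For $\kappa=iy$, we write $r=ys=p+iq$, so that $\Theta=i\av r$ and
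\begin{equation}
 p'=y^2+q^2-p^2\,,\qquad q'=2yg-2pq\,,\qquad p>0\,. \label{pq}
\end{equation}
The means of these equations are
\begin{equation}
 \av{p^2}=y^2+\av{q^2}\,,\qquad \av{pq}=yg_0\,. \label{means}
\end{equation}
Evaluating the first equation in (\ref{pq}) at the extrema of $p$ and solving the second for $q$ gives
\begin{equation}
 y^2+\min q^2\leq p^2\leq y^2+\max q^2\,,\qquad q(t)=\int_{-\infty}^t2yg(t')\,e^{-2\int_{t'}^tp}\,dt'\,. \label{apriori}
\end{equation}
Hence $|q|\leq g_m$ and $0\leq p-y\leq g_m^2/(2y)$.

First let $y\to\infty$. By Eq.~(\ref{pq}), $q$ is the convolution of $g-(p-y)q/y=g+O(y^{-2})$ with the approximate identity $2ye^{-2yt}$ ($t>0$). Thus $q\to g$ in mean square. Equation (\ref{means}) now gives $\av p=y+\av{g^2}/(2y)+o(1/y)$ and $\av q=g_0+O(y^{-2})$. Therefore
\begin{equation}
 \Theta(iy)-iy+g_0=\frac{i\av{g^2}}{2y}+o(1/y)\,,\qquad S(iy)=\frac{iV}{y}+o(1/y)\,. \label{large}
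\end{equation}

Next let $y\to0$. Because $\av p=\im\Theta(iy)\to0$ and $p$ is positive and bounded, Eq.~(\ref{means}) gives $\av{|r|^2}\to0$. The derivative $r'$ stays bounded, so $\sup|r|\to0$. The function $\chi=s-\av s-2iG$ has zero mean, and Eq.~(\ref{ric}) gives $\chi'=-y(s^2-\av{s^2})$. Consequently,
\begin{equation*}
 \sup|\chi|\leq4T\sup|r|\,\sup|s-\av s|\leq4T\sup|r|\,\big(2\sup|G|+\sup|\chi|\big)\,.
\end{equation*}
Thus $\chi\to0$ uniformly, and Eq.~(\ref{S}) yields
\begin{equation}
 S(iy)=4iy\av{G^2}+o(y)\,. \label{small}
\end{equation}

Equations (\ref{herg}) and (\ref{large}) give the representation
\begin{equation}
 S(\kappa)=\frac2\pi\int\frac{\nu(x)\Lambda(x)}{x}\,\frac{dx}{x-\kappa}\,, \label{rep}
\end{equation}
as well as the first two identities below. The product $\nu\Lambda$ vanishes for $|x|<\kappa_0$, so we may expand Eq.~(\ref{rep}) at $\kappa=0$. Comparison with Eq.~(\ref{small}) gives the other two:
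\begin{align}
 A+\tilde A&=\frac\pi2\av{g^2}\,, & \int\frac{\nu\Lambda}{\kappa}\,d\kappa&=\frac\pi2V\,, \label{sum1}\\
 \int\frac{\nu\Lambda}{\kappa^2}\,d\kappa&=0\,, & \int\frac{\nu\Lambda}{\kappa^3}\,d\kappa&=2\pi\av{G^2}\,. \label{sum2}
\end{align}

The first identity is known in another form. A phase rotation of $(F\pm iH)/2$ turns Eq.~(\ref{lin}) into a self-adjoint Zakharov-Shabat system with a potential of modulus $|g|$, and the identity is its trace formula \cite{zs,kk}. On its own it gives no lower bound on $A$, since all of the gain might belong to the mirror medium. The first identity in Eq.~(\ref{sum2}) rules this out. It is the balance law
\begin{equation}
 \sum_{n\geq1}n\int_{J_n}\frac{\Lambda}{\kappa^2}\,d\kappa=\sum_{n\geq1}n\int_{J_{-n}}\frac{\Lambda}{\kappa^2}\,d\kappa\,. \label{balance}
\end{equation}

\subsection{Every nonuniform medium is unstable}

For $x\geq\kappa_0$, we have $\nu/x^2\leq(x^2+2g_mx)^{1/2}/x^2\leq\pi/(T\kappa_0^2)$. The two identities in Eq.~(\ref{sum2}) then give
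\begin{equation*}
 2\pi\av{G^2}\leq\frac1{\kappa_0}\int\frac{|\nu|\Lambda}{\kappa^2}d\kappa=\frac2{\kappa_0}\int_{\kappa_0}^\infty\frac{\nu\Lambda}{\kappa^2}d\kappa\leq\frac{2\pi A_h}{T\kappa_0^3}\,.
\end{equation*}
A uniform medium has $\Theta^2=\kappa^2-2g_0\kappa$. It has no higher band and is unstable exactly when $g_0>0$. We have proved the following.

\medskip\noindent{\bf Result 1.} {\it For every bounded periodic $g$, of either or both signs,
\begin{equation}
 A_h\geq T\kappa_0^3\av{G^2}\,. \label{R1}
\end{equation}
Every nonuniform medium therefore has an open higher band. The gain vanishes at all wavenumbers if and only if $g$ is a nonpositive constant.}

\subsection{Focusing and defocusing media}

We begin with the primary band. Subtracting $S(0)=0$ from Eq.~(\ref{rep}), we find for $\kappa\in J_0$ that
\begin{equation}
 \Lambda^2=\kappa(2g_0-\kappa)-\frac{2\kappa^2}{\pi}\int\frac{\nu(x)\Lambda(x)}{x}\,\frac{dx}{x(x-\kappa)}\,. \label{primary}
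\end{equation}
Only points $x$ outside $J_0$ contribute, and for them $x(x-\kappa)>0$. Hence $\Lambda^2\leq\kappa(2g_0-\kappa)$, with strict inequality if $\kappa\neq0$ and $V>0$. The primary band thus lies between $0$ and $2g_0$, and
\begin{equation}
 A-A_h\leq\frac\pi2g_0^2\,. \label{A0}
\end{equation}

Now suppose that $g\geq0$ and $g_0>0$. Equation (\ref{herg}) gives
\begin{equation}
 A-\tilde A=2\int_0^\infty(g_0-\av q)\,dy\,. \label{diff}
\end{equation}
We claim that, for fixed $y$ and $g_0$, the uniform medium maximizes $\av q$. Let $h(x)=x\sqrt{y^2+x^2}$, which is increasing and convex for $x\geq0$. In the uniform medium, $q$ equals the constant $q_0$ defined by $h(q_0)=yg_0$.

In general, Eq.~(\ref{apriori}) gives $q>0$ and $p>y$. Put $\sigma=\sqrt{p^2-y^2}>0$, so that $h(\sigma)=p\sigma$ and $p'=q^2-\sigma^2$. Periodicity implies $\av{\phi(p)q^2}=\av{\phi(p)\sigma^2}$ for every continuous function $\phi$. Writing $(\cdot)_+$ for the positive part, we obtain for any real $\lambda$
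\begin{equation*}
 \av{(\lambda-p)q}\leq\Big\langle(\lambda-p)_+\frac{q^2+\sigma^2}{2\sigma}\Big\rangle=\av{(\lambda-p)_+\,\sigma}\leq\max_{x\geq0}\,[\lambda x-h(x)]\,.
\end{equation*}
For $\lambda=h'(\av q)$, convexity places the maximum at $x=\av q$. It follows that $h(\av q)\leq\av{pq}=yg_0$, so $\av q\leq q_0$, as claimed.

The uniform medium has $A=\pi g_0^2/2$ and $\tilde A=0$. Equation (\ref{diff}) thus gives $A-\tilde A\geq\pi g_0^2/2$ for every $g\geq0$. Combining this with Eqs.~(\ref{sum1}), (\ref{R1}), and (\ref{A0}) yields our second result.

\medskip\noindent{\bf Result 2.} {\it For every bounded periodic $g\geq0$,
\begin{equation}
 \frac\pi2g_0^2+\frac\pi4V\leq A\leq\frac\pi2g_0^2+\frac\pi2V\,,\qquad A_h\geq\frac\pi4V\,. \label{R2}
\end{equation}
Among focusing media with a given mean $g_0$, the uniform one is the unique minimizer of the total gain. For every bounded periodic $g\leq0$,}
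\begin{equation}
 T\kappa_0^3\av{G^2}\leq A=A_h\leq\frac\pi4V\,. \label{R2b}
\end{equation}

The constant in Eq.~(\ref{R1}) and all three constants $\pi/4$ are optimal. To see this, take $g=\pm\varepsilon[1+\cos(2\pi t/T)]$ with $\varepsilon\to0$. For the lower sign, the ratio of the two ends of Eq.~(\ref{R2b}) is $(T\kappa_0/\pi)^3\to1$. For the upper sign, Eq.~(\ref{sum1}) then gives $A=\pi g_0^2/2+\pi V/4+o(\varepsilon^2)$. The last term of Eq.~(\ref{primary}) is $\kappa^2O(\varepsilon^2)$, so $A_h=\pi V/4+o(\varepsilon^2)$ as well.

\subsection{Media with prescribed bands}

We now show that Result 1 is the only restriction on which higher bands are open. We adapt the Lyapunov-Schmidt method used for Hill's operator by Kappeler and Mityagin \cite{km} and by P\"oschel \cite{poschel}. Rescale so that $T=\pi$, fix $g_0$, and write
\begin{equation*}
 g=g_0+\sum_{m\neq0}c_me^{2imt}\,,\qquad c_{-m}=c_m\in\mathbb R\,,\qquad \|c\|=\sum_{m\neq0}|c_m|\,.
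\end{equation*}
The constants below depend only on $g_0$.

For $\kappa>0$, let $\psi_j=(\kappa^2-2g_0\kappa-j^2)/(2\kappa)$. For $n\geq1$, the equation $\psi_n=z$ has the solution
\begin{equation*}
 \kappa_n(z)=g_0+z+\sqrt{(g_0+z)^2+n^2}\,.
\end{equation*}
If $|z|\leq1$, then $0<\kappa_n'/\kappa_n\leq1$ and $\kappa_n\leq Cn$, where $C=2|g_0|+3$. Put $z_0=1/(8C)$ and $K_n=\kappa_n([-z_0,z_0])$. On $K_n$, we have $\psi_j=z+(n^2-j^2)/(2\kappa_n)$. For integers $j\neq\pm n$, this gives $|\psi_j|\geq3z_0$ and $|d\psi_j/dz|\leq2+|\psi_j|$. Hence $1/\psi_j$ and its $z$ derivative are bounded uniformly in $j$ and $n$.

If $\|c\|\leq z_0$, Eq.~(\ref{sturm}) with the constant $g_0$ gives $J_n\subset K_n$. The intervals $K_n$ are disjoint, and they miss $J_0$ because $\psi_0>0$ on them. Band $n$ is therefore closed exactly when $\Delta=(-1)^n$ at only one point of $K_n$.

At such a point there is a solution $F=\sum F_je^{ijt}$, with $j\equiv n\pmod 2$, whose coefficients obey $\psi_jF_j=\sum_mc_mF_{j-2m}$. For small $\|c\|$, a Neumann series eliminates all $F_j$ with $j\neq\pm n$ and leaves the equivalent system
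\begin{equation}
 zF_{\pm n}=a_nF_{\pm n}+(c_n+b_n)F_{\mp n}\,. \label{LS}
\end{equation}
Here $a_n(z,c)$ and $b_n(z,c)$ are sums of the real terms
\begin{equation*}
 \frac{c_{m_1}\cdots c_{m_\ell}}{\psi_{j_1}\cdots\psi_{j_{\ell-1}}}\,,\qquad \ell\geq2\,,\quad j_i=n-2(m_1+\dots+m_i)\neq\pm n\,,
\end{equation*}
with $m_1+\dots+m_\ell$ equal to $0$ for $a_n$ and to $n$ for $b_n$. The two equations have the same coefficients because $c_{-m}=c_m$. Each tuple $(m_1,\dots,m_\ell)$ occurs in at most one $b_n$. Summing geometric series for $\|c\|\leq\delta$, with $\delta$ small, we find
\begin{equation*}
 \sup_n\sup_z|a_n|+\sum_n\sup_z|b_n|=O(\delta^2)\,.
\end{equation*}
The $z$ derivatives obey the same bound, and the Lipschitz constants with respect to $c$ in these norms are $O(\delta)$.

Choose any real sequence $(e_n)_{n\geq1}$ with $\sum|e_n|\leq\delta/4$. The map
\begin{equation*}
 z_n\mapsto a_n(z_n,c)\,,\qquad c_n\mapsto e_n-b_n(z_n,c)
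\end{equation*}
is a contraction of the ball $\sup|z_n|+\|c\|\leq\delta$. We take its fixed point as the medium. By Eq.~(\ref{LS}), the roots of $\Delta=(-1)^n$ in $K_n$ are the zeros of the two functions $z-a_n\mp(c_n+b_n)$. Each is strictly increasing, changes sign on $[-z_0,z_0]$, and equals $\mp e_n$ at $z_n$. The two zeros coincide if and only if $e_n=0$. Since the support of $(e_n)$ is arbitrary, we arrive at the following classification.

\medskip\noindent{\bf Result 3.} {\it Fix $T$ and $g_0$. A set of positive integers is the set of open higher bands of some nonuniform $T$-periodic medium with mean $g_0$ if and only if it is nonempty. The profile can be chosen continuous, even, and arbitrarily close to $g_0$.}

\subsection{Finite media with losses}\label{loss}

We now drop periodicity and let $g\geq0$ be any bounded function on $[0,T]$, so that the losses and the layers are arbitrary. Define
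\begin{equation}
 B=\int_0^Tg\,dt=\int NI\,d\zeta\,,\qquad E=\int_0^Tg^2dt=\int\frac{N^2I^2}{D}\,d\zeta\,.
\end{equation}
A weak tilted reference beam, as used in Ref.~\cite{cent}, evolves as $v=1+\varepsilon(\alpha e^{ik\xi}+\beta^*e^{-ik\xi})$, with $\alpha(0)=1$ and $\beta(0)=0$. Here $\alpha=(F+iH)/2$ and $\beta=(F-iH)/2$, where $(F,H)$ solves Eq.~(\ref{lin}) with initial value $(1,-i)$. The power gain of the reference relative to the pump is $\Gamma(\kappa)=|\alpha(T)|^2$.

For this solution, $W=|\alpha|^2-|\beta|^2$ starts at $1$. Equation (\ref{W}) gives $\Gamma\geq1$ for real $\kappa$ and $\re s>0$ for $\im\kappa\geq0$. The function
\begin{equation*}
 \Phi(\kappa)=\int_0^Tg\,\frac{s-1}{s+1}\,dt
\end{equation*}
is therefore analytic and bounded by $B$ in the closed half-plane. By Eq.~(\ref{alpha}), $\alpha(T)=e^{-i\kappa T+iB-i\Phi}$, so $\im\Phi=\frac12\ln\Gamma\geq0$ on the real axis.

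At $\kappa=iy$, Eq.~(\ref{pq}) holds with $p(0)=y$ and $q(0)=0$. Comparison with constant solutions gives $y^2\leq p^2\leq y^2+\max q^2$, and solving for $q$ gives $0\leq q\leq\min(g_m,2yB)$. As before, $q\to g$ in mean square as $y\to\infty$, whence $\Phi(iy)=iE/(2y)+o(1/y)$. Equation (\ref{herg}) gives $\int\im\Phi\,dx=\pi E/2$, which is again the Zakharov-Shabat trace formula. To separate the physical half, we note that
\begin{equation*}
 0\leq\re\Phi(iy)=\int_0^Tg\,\frac{|r|^2-y^2}{|r+y|^2}\,dt\leq B\min\Big(\frac{g_m^2}{2y^2},\,2B^2\Big)\,.
\end{equation*}
The last formula in Eq.~(\ref{herg}) then gives $0\leq\int\operatorname{sgn}(x)\im\Phi\,dx\leq4g_mB^2$. Adding the two integrals proves the following.

\medskip\noindent{\bf Result 4.} {\it For every finite focusing medium, with arbitrary losses,
\begin{equation}
 \frac\pi2E\leq\int_0^\infty\ln\Gamma\,d\kappa\leq\min\Big(\pi E,\ \frac\pi2E+4g_mB^2\Big)\,. \label{R4}
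\end{equation}
The lower bound is asymptotically attained at low intensity.}

\subsection{Nonlinear instability}

Finally, we return to periodic $g$ and consider the full equation (\ref{v}), using the standard bootstrap argument of Refs.~\cite{guo,grenier}. Suppose that $g$ is not a nonpositive constant. By Result 1, $\bar\Lambda=\sup_{\kappa>0}\Lambda$ is positive. Choose a wavenumber $k$ with $\Lambda_*=\Lambda(k^2/2)>\bar\Lambda/2$ and a number $\lambda$ with $\bar\Lambda<\lambda<2\Lambda_*$. We work with $2\pi/k$-periodic functions of $\xi$, normed by the sum of the moduli of their Fourier coefficients. This space is an algebra, so solutions exist as long as their norm stays bounded.

For real $\kappa$, Eq.~(\ref{lin}) gives $(F^2+H^2)'=4gFH$. Transfer matrices over at most one period thus have norm at most $e^{g_mT}$. Moreover, $M^n=U_{n-1}(\Delta)M-U_{n-2}(\Delta)$, where the Chebyshev polynomials satisfy $|U_{n-1}(\Delta)|\leq ne^{(n-1)T\Lambda}$. These bounds are uniform in $\kappa$, so the linearized propagator from $t'$ to $t\geq t'$ has norm at most $C_0e^{\lambda(t-t')}$.

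Let $(F,H)$ be the real growing Floquet solution at $\kappa=k^2/2$. Put $w_1=\varepsilon(F+iH)\cos k\xi$ and $\rho(t)=\varepsilon e^{\Lambda_*t}$, so that $\|w_1\|\leq C_1\rho$. Let $v=1+w$ solve Eq.~(\ref{v}) with $w(0)=w_1(0)$. The terms omitted in the linearization are $-g(2|w|^2+w^2+|w|^2w)$. As long as $\|w\|\leq2C_1\rho$ and $\rho\leq1$, Duhamel's formula gives
\begin{equation*}
 \|w-w_1\|\leq C_2\int_0^te^{\lambda(t-t')}\rho(t')^2dt'\leq C_3\rho(t)^2\,.
\end{equation*}
By continuity, this estimate holds until $\rho$ reaches $\delta_0=\min[1,C_1/(2C_3)]$.

Choose $t_0\in[0,T)$ with $F(t_0)\neq0$, and put $f_0=|F(t_0)|e^{-\Lambda_*t_0}$. For $\delta\leq\delta_0$, let $t_\varepsilon$ be the last of the points $t_0+nT$ at which $\rho\leq\delta$. There, the coefficient of $\cos k\xi$ in $|v|^2-1=2\re w+|w|^2$ is $\pm2f_0\rho+O(\rho^2)$. If $\delta$ is small and fixed, its modulus is at least $f_0\delta e^{-\Lambda_*T}$, independently of $\varepsilon$.

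\medskip\noindent{\bf Result 5.} {\it Unless the periodic function $g$ is a nonpositive constant, there are sinusoidal perturbations of arbitrarily small amplitude $\varepsilon$ for which the solution of Eq.~(\ref{nls}) develops a relative intensity modulation whose root mean square exceeds a fixed positive number. This occurs at $t_\varepsilon=\Lambda_*^{-1}\ln(1/\varepsilon)+O(1)$.}
\medskip

The exception is necessary. For constant $g<0$, the conserved integral of $|\nabla v|^2+|g|(|v|^2-1)^2$ over a transverse period keeps the modulation small, and for $g=0$ the equation is linear.

\section{Application to glass--air media}

\subsection{Results}

Consider a lossless medium with two layers of scaled thicknesses $l_1$ and $l_2$ per period. Multiplying the two transfer matrices gives the familiar type of formula
\begin{equation}
 \Delta=\cos\varphi_1\cos\varphi_2-\frac{\omega_1^2+\omega_2^2}{2\omega_1\omega_2}\sin\varphi_1\sin\varphi_2\,,\qquad \omega_j^2=\kappa(\kappa-2g_j)\,,\quad\varphi_j=\omega_jD_jl_j\,.
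\end{equation}
It requires no averaging of $D$, and it reduces to the Kronig-Penney condition of Ref.~\cite{cent} when $D_1=D_2$. Result 2 adds information about all of its bands at once. With $f=D_1l_1/(D_1l_1+D_2l_2)$, we have $g_0=fg_1+(1-f)g_2$ and $V=f(1-f)(g_1-g_2)^2$. Let $A_u=\pi g_0^2/2$ be the total gain of the uniform medium with the same mean. Equations (\ref{A0}) and (\ref{R2}) give
\begin{equation}
 1+\frac{V}{2g_0^2}\leq\frac{A}{A_u}\leq1+\frac{V}{g_0^2}\,,\qquad \frac{A_h}{A}\geq\frac{V}{V+2g_0^2}\,.
\end{equation}
These bounds do not depend on the intensity.

The stacks of Ref.~\cite{cent} have $D_1=1$, $D_2=1.5$, $g_2/g_1=10^{-3}/1.5$, and 1 mm slides. For 2.1 mm air gaps, $f=1/4.15$. The ratio $A/A_u$ then lies between $2.5$ and $4.2$, and the higher bands carry at least $61\%$ of the total gain. For 3.1 mm gaps, $f=1/5.65$, the ratio lies between $3.3$ and $5.7$, and the share is at least $69\%$. Within this model, the higher bands together outweigh the primary band, although the measured higher peaks are the weaker ones.

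Result 4 applies to the actual six-slide stack with its reflection losses. Let $I_1$ be the scaled intensity in the first slide and $\tau$ the power transmission of an interface. The glass contributes $l_1I_1^2(1-\tau^{24})/(1-\tau^4)$ to $E$, which is about $5.4\,l_1I_1^2$ for $\tau=0.99$. No choice of air gaps, equal or unequal, can bring $\int_0^\infty\ln\Gamma\,d\kappa$ below $\pi/2$ times this value.

\subsection{Discussion}

For a weak reference beam, the diagnostic $R$ of Ref.~\cite{cent} equals $|\alpha+\beta|$. In a linear medium behind the stack, $\alpha$ and $\beta$ rotate with opposite phases. The mean of $R^2$ over the position of the image plane is therefore $|\alpha|^2+|\beta|^2=2\Gamma-1$, so the same apparatus could measure $\Gamma$. We have not carried out measurements or simulations.

Our results concern plane waves in the paraxial model (\ref{nls}), and the integrals include all wavenumbers. A real beam samples a finite range of angles, and the limited pulse overlap reported in Ref.~\cite{cent} weakens the higher bands. Result 5 uses a transverse period that fits an unstable wavenumber, and it does not exclude stability in a given small box. The assumption that $D$ keeps one sign is needed for the change of variable that leads to Eq.~(\ref{v}).

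\section{Conclusions}

We have shown that the higher MI bands seen in glass--air stacks are a feature of every nonuniform periodic Kerr medium with $D>0$. The reason is the balance law (\ref{balance}), which prevents the higher bands from lying only on the unphysical half of the spectral axis. A profile can be designed to close any collection of higher bands except the collection of all of them. In a focusing medium, any such management at fixed mean nonlinearity raises the total gain by at least $\pi V/4$. A related lower bound holds for finite lossy stacks, and the instability persists in the nonlinear equation.

Several questions remain open. One is whether a balance law exists when the dispersion changes sign, as it does in strongly dispersion-managed fibers. Another is whether the higher bands can be given arbitrarily large prescribed gains, since our construction is local. It would also be useful to extend the sum rules to quasiperiodic and random media and to trapped condensates under Feshbach resonance management.

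\end{document}
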